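\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,square]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fix}{\operatorname{\mathsf{Fix}}}
\DeclareMathOperator{\Feas}{Feas}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator*{\argmin}{arg\,min}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\title{The OPT-gate via Exact Penalties:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short new proof of the OPT-gate theorem of Filos-Ratsikas, Hansen, H{\o}gh and Hollender, which allows convex programs to be solved inside a FIXP circuit. Our gate minimizes $\eps f+V$ over a box, where $f$ is the objective and $V$ is the total violation of the constraints. The weight $\eps$ is computed beforehand, by a few more minimizations over the same box. The analysis is one chain of inequalities, and it uses neither Lagrange multipliers nor the Fritz John conditions. We obtain both guarantees of the original theorem under the original assumptions.
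\end{abstract}

\section{Introduction}

Equilibria of games and markets are fixed points, and their coordinates are often irrational. The complexity of finding them exactly is studied through the class FIXP of \citet{EY10}. To place a problem in this class, one builds an algebraic circuit whose fixed points yield solutions. The natural candidate is usually a map in which every agent solves an optimization problem. However, circuits are continuous, whereas optimal solutions can jump when the data change.

\citet{FHHH21} overcame this difficulty with \emph{pseudogates}, which are subcircuits that need to be correct only at fixed points. Their main theorem provides a pseudogate for convex programming, the \emph{OPT-gate}. It returns a feasible point whenever there is one, and an optimal point whenever a version of Slater's condition holds. From this theorem they derived FIXP-membership for concave games, stochastic games, envy-free cake cutting and Arrow-Debreu markets.

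Their construction determines several objects in a single feedback loop: the output point, a multiplier for each constraint, and a multiplier for the objective that is defined from all the others. The analysis, a sequence of five claims, tracks the signs of these multipliers and of the forces exerted by the bounding box. In effect it establishes the Fritz John conditions, excludes their degenerate case, and deduces optimality. We show that this loop, and the analysis that comes with it, can be removed.

\subsection{Our Contribution}

We reprove the OPT-gate theorem \citep[Theorem 3.2]{FHHH21} in full; see Theorem~\ref{thm:main}. The proof rests on a fact that has nothing to do with fixed points:
\begin{quote}
\emph{A convex program over a box, with $k$ inequalities and $m$ equations, reduces to $k+2m+1$ convex minimizations over the box alone.}
\end{quote}
The reduction has exactly the two guarantees required of the OPT-gate. Minimizing over a box is easy for a pseudogate, since it suffices to take one clipped subgradient step.

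The last of the minimizations is the classical penalty problem. The new ingredient is the way in which the others produce its weight: we let one constraint at a time earn a reward for slack, and we measure how far below zero this takes the penalty. The resulting gate is a three-step computation in which no step depends on a later one. Fixed points occur only in two elementary lemmas, and the feasibility argument treats equations and inequalities alike.

\subsection{Related Work}

\paragraph{Optimization gates.}
The notion of a pseudogate and the statement of Theorem~\ref{thm:main} are due to \citet{FHHH21}, whose proof is the only earlier one that we know. We also borrow their two basic devices. Observation~\eqref{eq:clip} below is their Heaviside pseudogate, and Lemma~\ref{lem:box} is essentially their circuit in the absence of constraints; describing optima as fixed points of a projected step is classical \citep{Eaves71}. The same authors later designed a piecewise-linear gate for PPAD \citep{FHHH24}. There the constraints are linear and their matrix is hard-wired, so the objective can be scaled by a small constant chosen when the circuit is built. We scale the objective too, but our constraints are inputs, and no constant will do (Section~\ref{sec:example}).

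\paragraph{Exact penalties.}
The penalty function that we use goes back to \citet{Eremin67} and \citet{Zangwill67}; see \citet{Burke91} for its history. Admissible weights are usually expressed through optimal Lagrange multipliers \citep{Bertsekas75,HM79}. For inequality constraints they can also be obtained from a strictly feasible point, by comparing its slack with its loss in objective value \citep{Zangwill67,Mangasarian85}. Our weight is a ratio of the same kind. It requires no feasible point as input, it covers equations, and it remains defined when Slater's condition fails. We are not aware of an earlier appearance of this weight. None of the results cited here is used in the proof.

\section{Preliminaries}

\subsection{Convex Functions}

Let $\varphi\colon\RR^n\to\RR$ be convex, and hence continuous. We write $\partial\varphi(x)$ for the set of its \emph{subgradients} at $x$, that is, the vectors $v$ with
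\[
\varphi(u)\ge\varphi(x)+v\cdot(u-x)\qquad\text{for all }u\in\RR^n.
\]
A local minimizer of $\varphi$ on a convex set is a global minimizer on that set, because a better point would yield better points all along the segment leading to it.

\subsection{Circuits and Pseudogates}

An \emph{algebraic circuit} is built from rational constants and the operations $+,-,\ast,\div,\max,\min$. It must not divide by zero anywhere on its domain.

\begin{definition}[Pseudogate \citep{FHHH21}]
For an algebraic circuit $G\colon Q\times[0,1]^\ell\to\RR^n\times[0,1]^\ell$ and $q\in Q$, put
\[
\fix_\ell[G](q)=\{z\in\RR^n : G(q,y)=(z,y)\text{ for some }y\in[0,1]^\ell\}.
\]
We call $G$ a \emph{pseudogate} for a set-valued map $F$ if $\fix_\ell[G](q)\subseteq F(q)$ for all $q\in Q$.
\end{definition}

The coordinates of $y$ are the \emph{auxiliary variables}. We write $\bar y$ for the corresponding outputs, and ``at a fixed point'' means that $\bar y=y$. Pseudogates can be wired together like ordinary gates, as long as each always receives an input from its domain. We give each occurrence its own auxiliary variables and concatenate them. A fixed point of the whole circuit is then a fixed point of every occurrence, so every occurrence returns a correct value.

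Finally, let $\clip(t)=\min(1,\max(0,t))$. For $t\in[0,1]$ and $r\in\RR$,
\begin{equation}\label{eq:clip}
t=\clip(t+r)\quad\Longrightarrow\quad t=1\text{ if }r>0,\ \text{ and }\ t=0\text{ if }r<0.
\end{equation}

\section{The OPT-gate}

We start with an example that suggests the construction (Section~\ref{sec:example}) and with the elementary pseudogates that it needs (Section~\ref{sec:basic}). We then state the theorem (Section~\ref{sec:statement}) and prove it (Section~\ref{sec:proof}).

\subsection{A motivating example: two nearly parallel equations}\label{sec:example}

The following program, with input $a\in[0,1]$, is taken from \citet{FHHH21}: minimize $-x_2$ over $[-1,1]^2$, subject to $x_1+ax_2=0$ and $x_1=0$. Its total violation is
\[
V(x)=|x_1+ax_2|+|x_1|.
\]
Suppose that we minimize $-\eps x_2+V(x)$ over the square instead. For a given $x_2$, the least value of $V$ is $a|x_2|$. So we find the solution $(0,0)$ when $0<\eps<a$, and an infeasible point when $0<a<\eps$. The circuit therefore has to discover the scale $a$ by itself.

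It can do so as follows. Replace one of the two terms $|r|$ of $V$ by $r$ or by $-r$. Each of the four resulting functions is convex, and its minimum over the square is exactly $-a$. We will see that this recipe gives a safe weight for every convex program.

\subsection{Pseudogates: subgradients and minimization over a box}\label{sec:basic}

In this subsection $\varphi$ and $\psi$ are convex functions of $x\in\RR^n$. They may depend on further parameters, which are passed to all circuits as inputs and omitted from the notation. Each construction uses the given circuits once and adds $O(n)$ gates.

\begin{lemma}\label{lem:calculus}
From pseudogates for $\partial\varphi$ and $\partial\psi$ we can build one for $\partial(\alpha\varphi+\psi)$, where $\alpha\ge0$ is an input. If we also have circuits for $\varphi$ and $\psi$, we can build one for $\partial\max(\varphi,\psi)$.
\end{lemma}

\begin{proof}
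Compute $v\in\partial\varphi(x)$ and $v'\in\partial\psi(x)$. Adding the subgradient inequalities shows that $\alpha v+v'\in\partial(\alpha\varphi+\psi)(x)$. For the maximum, take an auxiliary variable $t$, set $\bar t=\clip(t+\varphi(x)-\psi(x))$, and output $tv+(1-t)v'$. This is a subgradient at $x$ of the function $t\varphi+(1-t)\psi$, which nowhere exceeds $\max(\varphi,\psi)$. At a fixed point the two functions agree at $x$, by~\eqref{eq:clip}, so the output is also a subgradient of the maximum.
\end{proof}

\begin{lemma}\label{lem:box}
From a pseudogate for $\partial\varphi$ we can build one for $\argmin_{x\in[-R,R]^n}\varphi(x)$, where $R>0$ is an input.
\end{lemma}

\begin{proof}
Take auxiliary variables $y_1,\dots,y_n$ and output the point $x$ with $x_i=R(2y_i-1)$. Compute $v\in\partial\varphi(x)$ and set $\bar y_i=\clip(y_i-v_i)$. At a fixed point, \eqref{eq:clip} gives $x_i=-R$ if $v_i>0$, and $x_i=R$ if $v_i<0$. Hence $\varphi(u)-\varphi(x)\ge v\cdot(u-x)\ge0$ for all $u\in[-R,R]^n$.
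\end{proof}

\subsection{The OPT-gate for Convex Optimization}\label{sec:statement}

Let $n\ge1$ and $m,k,s\ge0$ be integers, and let $f,g_1,\dots,g_k\colon\RR^n\times\RR^s\to\RR$ be continuous and convex in the first argument. Every point $p=(w,A,b,R)$ of the parameter space $P=\RR^s\times\RR^{m\times n}\times\RR^m\times\RR_{>0}$ defines a convex program $\CP(p)$:
\[
\begin{aligned}
\text{minimize}\quad & f(x;w)\\
\text{subject to}\quad & Ax=b\\
& g_i(x;w)\le0\qquad i=1,\dots,k\\
& x\in[-R,R]^n.
\end{aligned}
\]
Its sets of feasible and optimal points are denoted by $\Feas(p)$ and $\Opt(p)$.

\begin{definition}[\citealp{FHHH21}]
The program $\CP(p)$ satisfies the \emph{explicit Slater condition} if $A$ has linearly independent rows and some $x^\circ\in(-R,R)^n$ has $Ax^\circ=b$ and $g_i(x^\circ;w)<0$ for all $i$.
\end{definition}

\begin{theorem}[OPT-gate theorem]\label{thm:main}
Suppose that we are given $n,m,k,s$, algebraic circuits for $g_1,\dots,g_k$, and pseudogates on $\RR^n\times\RR^s$ for the subdifferentials $\partial f,\partial g_1,\dots,\partial g_k$ with respect to $x$. In time polynomial in $n,m,k,s$ and the sizes of these circuits, we can construct an algebraic circuit $G\colon P\times[0,1]^\ell\to\RR^n\times[0,1]^\ell$ such that, for every $p\in P$:
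\begin{itemize}
\item if $\Feas(p)\ne\emptyset$, then $\fix_\ell[G](p)\subseteq\Feas(p)$;
\item if $\CP(p)$ satisfies the explicit Slater condition, then $\fix_\ell[G](p)\subseteq\Opt(p)$.
\end{itemize}
\end{theorem}

The gate for linear programs \citep[Theorem 3.1]{FHHH21} is the case in which $f$ and the $g_i$ are affine in $x$ and $w$ lists their coefficients.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\paragraph{Notation.}
We suppress $w$, put $X=[-R,R]^n$, and let $a_1,\dots,a_m$ be the rows of $A$. The total violation is
\[
V(x)=\sum_{i=1}^k\max\bigl(0,g_i(x)\bigr)+\sum_{j=1}^m\max\bigl(a_j\cdot x-b_j,\;b_j-a_j\cdot x\bigr).
\]
Call the $k+2m$ expressions $g_i(x)$, $a_j\cdot x-b_j$ and $b_j-a_j\cdot x$ the \emph{sides}. A point of $X$ is feasible exactly when no side is positive there, and in that case $V$ vanishes there.

Each side $h$ belongs to one of the maxima in $V$. Let $V_h$ be obtained from $V$ by replacing that maximum with $h$. Then
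\begin{equation}\label{eq:sides}
V_h\text{ is convex},\qquad V_h\le V\text{ everywhere},\qquad V_h=V>0\text{ wherever }h>0.
\end{equation}

\paragraph{Construction of the algebraic circuit $G$.}
On input $p$, the circuit performs three steps.
\begin{enumerate}
\item For every side $h$, compute a minimizer $u_h$ of $V_h$ on $X$, and a subgradient $v_h\in\partial f(u_h)$.
\item Compute the weight
\[
\eps=\max\Bigl(0,\ \min_h\frac{-V_h(u_h)}{1+2R\|v_h\|_1}\Bigr),
\]
or set $\eps=1$ if there are no sides.
\item Output a minimizer $z$ of $\eps f+V$ on $X$.
\end{enumerate}
Every side has a circuit and a subgradient pseudogate: these are given for $g_i$, and the affine sides have gradients $\pm a_j$. So Lemma~\ref{lem:calculus} provides pseudogates for $\partial V_h$ and $\partial(\eps f+V)$, and Lemma~\ref{lem:box} carries out the minimizations. No circuit for $f$ is needed, because $f$ occurs in no maximum. For all values of the auxiliary variables, the denominators are at least $1$ and $\eps\ge0$, so $G$ is well defined. It consists of $O(k+m+1)$ copies of each given circuit and $O(n(k+m+1)^2)$ further gates, and it can be written down in polynomial time.

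\paragraph{Fixed-point properties.}
At a fixed point all the pseudogates are correct, so $u_h$, $v_h$ and $z$ are as described in the three steps. It remains to prove the two guarantees for such a point $z$.

\begin{claim}\label{clm:feasible}
If $\Feas(p)\ne\emptyset$, then $z\in\Feas(p)$.
\end{claim}

\begin{proof}
At a feasible point we have $V_h\le V=0$, so $V_h(u_h)\le0$ for every side $h$. Thus all the fractions in Step~2 are non-negative, $\eps$ is the least of them, and
\begin{equation}\label{eq:weight}
V_h(u_h)+2R\eps\|v_h\|_1\le0\qquad\text{for every side }h.
\end{equation}
Suppose that $h(z)>0$ for some side $h$. By~\eqref{eq:sides} and the continuity of $h$, the functions $V$ and $V_h$ agree near $z$. So $z$ is a local minimizer on $X$ of the convex function $\eps f+V_h$, and therefore a global one. Comparing $z$ with $u_h$, and then using $v_h\in\partial f(u_h)$ and $\|u_h-z\|_\infty\le2R$, we get
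\[
0<V_h(z)\le V_h(u_h)+\eps\bigl(f(u_h)-f(z)\bigr)\le V_h(u_h)+\eps\,v_h\cdot(u_h-z)\le V_h(u_h)+2R\eps\|v_h\|_1.
\]
This contradicts~\eqref{eq:weight}.
\end{proof}

\begin{claim}\label{clm:optimal}
If $\CP(p)$ satisfies the explicit Slater condition, then $z\in\Opt(p)$.
\end{claim}

\begin{proof}
We first check that every $V_h$ takes a negative value on $X$. If $h=g_i$, then $V_h(x^\circ)=g_i(x^\circ)<0$. If $h(x)=\pm(a_j\cdot x-b_j)$, use the independence of the rows to choose $d$ with $Ad=\mp e_j$, where $e_j$ is the $j$th unit vector. For small $\delta>0$ the point $x^\circ+\delta d$ lies in $X$ and satisfies every constraint except the $j$th equation, so $V_h(x^\circ+\delta d)=-\delta$.

It follows that $\eps>0$. By Claim~\ref{clm:feasible}, the minimizer $z$ of $\eps f+V$ lies in $\Feas(p)$. Since $V$ vanishes on that set, $z$ minimizes $f$ over it.
\end{proof}

The two claims prove Theorem~\ref{thm:main}.

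\begin{remark}
The weight also serves as a certificate. If $\eps>0$, then \eqref{eq:weight} holds by the definition of $\eps$, and the arguments above show that $z$ is feasible and optimal with no assumption on $p$.
\end{remark}

\section{Conclusion and Future Work}

The OPT-gate can be obtained from the ordinary penalty method, because a safe weight can itself be computed by minimizing over a box. As the specification of the gate is unchanged, every application of the theorem can use the new construction as it stands.

Two questions remain. First, our circuit contains $O(k+m+1)$ copies of the given circuits, whereas the original contains one copy of each. This is immaterial for FIXP-membership, but it would be interesting to compute a safe weight with a constant number of minimizations in dimension $n$. Second, \citet{FHHH21} remark, outside the statement of their theorem, that their circuit also works for pseudoconvex functions. Sums of such functions need not be pseudoconvex, so our argument does not cover that variant, and we leave open whether it can be adapted to do so.

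\end{document}
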